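\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\WKL}{\mathsf{WKL}_0}
\newcommand{\WWKL}{\mathsf{WWKL}_0}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\COH}{\mathsf{COH}}
\newcommand{\BS}{\mathsf{B}\Sigma}
\newcommand{\IS}{\mathsf{I}\Sigma}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\res}{{\upharpoonright}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{\bf Low generic sets and a model of $\Sigma^0_2$ collection\\ with no Ramsey extension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

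\begin{abstract}
Ramsey's theorem for pairs is $\Pi^1_1$-conservative over $\RCA+\BS^0_2$, and it can be made true by adding sets to any countable model of $\RCA+\IS^0_2$. We refute the common strengthening of these two results: some countable model of $\WKL+\BS^0_2$ has no $\omega$-extension satisfying Ramsey's theorem for pairs. We also construct a countable model of $\RCA+\BS^0_2$ with no $\omega$-extension satisfying $\WKL+\BS^0_2$.
\end{abstract}

\section{Introduction}

Our subject is the model theory of weak subsystems of second-order arithmetic. A model is a pair $(M,\cS)$, where $M$ is a first-order structure and $\cS$ is a family of subsets of $M$. An {\em $\omega$-extension} of it is a model $(M,\cS')$ with $\cS\subseteq\cS'$. The base theory is $\RCA$, and $\WKL$ adds weak K\"onig's lemma. The schemes of $\Sigma^0_n$ induction and collection are denoted $\IS^0_n$ and~$\BS^0_n$.

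We show that $\BS^0_2$ does not suffice for a countable model to have an $\omega$-extension satisfying $\RT^2_2$, Ramsey's theorem for pairs and two colors. We first explain where this problem comes from. General background can be found in \cite{simpson,hp}.

\paragraph{Extension and conservation}
Harrington proved that every countable model of $\RCA$ has an $\omega$-extension satisfying $\WKL$ (see \cite[Section IX.2]{simpson}). Cholak, Jockusch and Slaman \cite{cjs} proved a counterpart for Ramsey's theorem: every countable model of $\RCA+\IS^0_2$ has an $\omega$-extension satisfying $\WKL+\IS^0_2+\RT^2_2$. On the other hand, $\RT^2_2$ implies $\BS^0_2$ \cite{hirst}. So for a countable model to extend to a model of $\RT^2_2$, induction is sufficient and collection is necessary. This leaves the following question.
\begin{quote}
(E) \em Does every countable model of $\RCA+\BS^0_2$ have an $\omega$-extension satisfying $\RCA+\RT^2_2$?
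\end{quote}

A positive answer would imply that $\RT^2_2$ is $\Pi^1_1$-conservative over $\RCA+\BS^0_2$. Thus (E) is the model-theoretic form of the long-studied problem of the first-order part of $\RT^2_2$. Chong, Slaman and Yang \cite{csy17} showed that $\RT^2_2$ does not imply $\IS^0_2$. Conservation was then proved for $\forall\Pi^0_3$ sentences \cite{py}, for $\forall\Pi^0_4$ sentences \cite{lpy4}, and for $\Pi^1_1$ sentences in the presence of the well-foundedness of $\varepsilon_0$ \cite{lpywf}. Full $\Pi^1_1$-conservation was recently proved by Hwang (as reported in \cite[Section 1.1]{patey}). Earlier, $\Pi^1_1$-conservation over $\RCA+\BS^0_2$ had been established for weak K\"onig's lemma by H\'ajek \cite{hajek}, and for the cohesiveness principle $\COH$ by Chong, Slaman and Yang \cite{csy12} (see also \cite{belanger}).

\paragraph{Non-extendible models}
These results do not answer (E). A counterexample to a $\Pi^1_1$ sentence is a single set, so a conservation proof need only extend models of a special kind.

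\begin{df}
A model $(M,\cS)$ is {\em topped} if for some $Z\in\cS$ the family $\cS$ consists of the sets that are $\Delta_1$-definable in $(M,Z)$.
\end{df}

The extension theorems in \cite{lpywf,patey}, for example, are stated for topped models. We show that the restriction is essential, and that the answer to (E) is negative.

\begin{thm}\label{thm:rt}
Every countable topped model of $\RCA+\BS^0_2+\neg\IS^0_2$ has a countable $\omega$-extension $(M,\cS)\models\WKL+\BS^0_2$ such that no $\omega$-extension of $(M,\cS)$ satisfies $\RCA+\BS^0_2+\COH$. In particular, no $\omega$-extension of $(M,\cS)$ satisfies $\RCA+\RT^2_2$.
\end{thm}

The last sentence follows because $\RT^2_2$ implies both $\BS^0_2$ and $\COH$ over $\RCA$ \cite{hirst,cjs,mileti}. So do the chain-antichain principle and the ascending descending sequence principle \cite{hs}, which are therefore excluded as well. Every countable model of $\BS_2+\neg\IS_2$, equipped with its $\Delta_1$-definable sets, satisfies the hypothesis of the theorem.

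Even the analogue of Harrington's theorem fails at this level.

\begin{thm}\label{thm:wkl}
Every countable topped model of $\RCA+\BS^0_2+\neg\IS^0_2$ has a countable $\omega$-extension $(M,\cS)\models\RCA+\BS^0_2$ such that no $\omega$-extension of $(M,\cS)$ satisfies $\WKL+\BS^0_2$.
\end{thm}

That $\Pi^1_1$-conservation need not come with an $\omega$-extension theorem was shown by Avigad~\cite{avigad}, in answer to a question from \cite{cjs}. His notes also state an extension theorem for weak K\"onig's lemma over the collection schemes. By Theorem~\ref{thm:wkl}, at the level of $\BS^0_2$ such a statement cannot be taken to cover arbitrary countable families of sets. For topped models it is true by \cite{hajek}.

We draw two corollaries. Corollary~\ref{cor:char} characterizes $\Sigma_2$ induction by an extension property. Corollary~\ref{cor:three} treats $\RT^2_{<\infty}$, Ramsey's theorem for pairs and arbitrarily many colors. This principle can be added to every countable model of $\RCA+\IS^0_3$ \cite{cjs}, and it is $\Pi^1_1$-conservative over $\RCA+\BS^0_3$ \cite{sy}. We show that it cannot be added to every countable model of $\RCA+\BS^0_3$.

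\paragraph{Low generic sets}
Posner and Robinson \cite{pr} construct, for a given noncomputable set, a generic set containing information that the given set can decode. We use this idea to hide a failure of $\Sigma_1$ induction in a low set $X$. The difficulty is that our model has to be completed before a solution is chosen. Countably many sets $X$ must therefore defeat all possible solutions.

Two facts make this possible. First, when $\Sigma_2$ induction fails, an extension that preserves $\Sigma_2$ collection has no new growth rates of $\Delta_2$ functions. This rests on the coding argument of Chong and Mourad \cite{cm}, and it divides the possible solutions into countably many classes. Second, there are enough intervals on which all solutions in one class behave in the same way, so a single $X$ defeats the whole class. For cohesive sets we obtain these intervals from a diagonal sequence of approximations, in the style of Jockusch and Stephan \cite{js}, combined with Robinson's technique of guessing with low sets (see \cite{soare}). As usual in weak arithmetic, requirements are treated in blocks, following Shore (cf.~\cite{csy12,lpywf}).

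\section{Preliminaries}

\subsection{Computability in a model}

Let $M$ be a model of $\IS_1$. All formulas may contain parameters from $M$. A set, string or sequence is {\em finite} if it is coded in $M$. Functions are total unless called partial. For $B\subseteq M$ we write $\BS_n(B)$ if $(M,B)$ satisfies $\Delta_0$ induction and $\Sigma_n$ collection in the language with a predicate for $B$. The notation $\IS_n(B)$, $\Sigma_n(B)$, $\Delta_n(B)$ is explained similarly, also for several sets. {\em $B$-computable} means $\Delta_1(B)$. Recall that $\BS_2(B)$ implies $\IS_1(B)$, and that these schemes pass from $B$ to $B$-computable sets.

We use the following standard facts (see \cite[Chapter I]{hp} and \cite[Section 2]{iy}). The first three assume $\BS_2(B)$, and the last one assumes only $\IS_1(B)$.
\begin{enumerate}\itemsep=0pt
\item[(F1)] The $\Sigma_2(B)$ relations are closed under bounded quantification. The restriction of a $\Delta_2(B)$ set or function to an interval $[0,x)$ is finite. In particular, nonempty $\Delta_2(B)$ sets have least elements.
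\item[(F2)] Every $\Delta_2(B)$ function $d:M\to\{0,1\}$ has the form $d(x)=\lim_t g(x,t)$ for some $B$-computable $g$.
\item[(F3)] If $P$ is $\Sigma_2(B)$ and $\forall x\exists y\,P(x,y)$, then $\forall x\,P(x,f(x))$ for some $\Delta_2(B)$ function $f$.
\item[(F4)] Bounded $\Sigma_1(B)$ sets are finite. Unbounded $B$-computable sets have finite subsets of every size in $M$.
\end{enumerate}

For a finite binary string $\sigma$, let $K^B(\sigma)$ be the set of $e<|\sigma|$ such that the $e$th machine with oracles $B$ and $\sigma$ halts on empty input within $|\sigma|$ steps, with all queries below $|\sigma|$. This set grows when $\sigma$ is extended. If all initial segments of $B$ and $X$ are finite, put
$$\textstyle K^B(X):=\bigcup_{n\in M}K^B(X\res n).$$
By the normal form theorem, every $\Sigma_1(B,X)$ relation reduces to $K^B(X)$ by a computable function that depends only on the defining formula and its number parameters.

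\subsection{The ground model}

From here to the end of Section~\ref{sec:wkl} we fix a countable $M$ and a set $Z\subseteq M$ such that $\BS_2(Z)$ holds and $\IS_2(Z)$ fails. Thus $Z$ tops a model as in Theorems~\ref{thm:rt} and~\ref{thm:wkl}. Let $(\Phi_e)_{e\in M}$ be the usual enumeration of the partial $Z$-computable functions. Parameters can be absorbed into the index, so every $Z$-computable function is some $\Phi_e$.

Call $B\subseteq M$ {\em low} if $Z$ is $B$-computable and every $\Sigma_1(B)$ relation is $\Delta_2(Z)$. Then every $\Sigma_2(B)$ relation is $\Sigma_2(Z)$, and $\BS_2(B)$ holds. A {\em low chain} is a sequence $(B_n)_{n\in\omega}$ of low sets, indexed by the standard numbers, such that $B_n$ is $B_{n+1}$-computable. It {\em generates} the family $\cS$ of sets that are computable in some $B_n$. This family is countable and
$$(M,\cS)\models\RCA+\BS^0_2,$$
since any finitely many members of $\cS$ are computable in a single $B_n$.

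We need the formalized low basis theorem \cite{hajek}: if $\BS_2(B)$, then every unbounded $B$-computable binary tree has a path $P$ such that all $\Sigma_1(B,P)$ relations are $\Delta_2(B)$. In particular:

\begin{lem}\label{lem:lowbasis}
If $B$ is low, then every unbounded $B$-computable binary tree has a path $P$ such that $B\oplus P$ is low.
\end{lem}

\section{Low generic sets}

\subsection{Short sets and domination}

Call a subset of $M$ {\em short} if the sizes of its finite subsets are bounded in $M$. By (F4), an unbounded short $B$-computable set refutes $\IS_1(B)$. The next two lemmas are essentially known (cf.~\cite{cm,fkwy}); we prove them in the form we use.

\begin{lem}\label{lem:short}
There are an unbounded $\Delta_2(Z)$ set $C$ and $a\in M$ such that
$$r(x):=|C\cap[0,x)|<a\quad\text{for all }x\in M.$$
\end{lem}

\begin{proof}
Choose a $\Pi_1(Z)$ formula $\theta$ and $c\in M$ such that $\exists y\,\theta(i,y)$ holds for $i=0$, is preserved under successors, and fails for $i=c$. Let $\lambda(x)$ be the least $i\le c$ with $\forall y{<}x\,\neg\theta(i,y)$. Then $\lambda$ is $\Delta_2(Z)$ and non-decreasing. Every value $i$ of $\lambda$ satisfies $\exists y\,\theta(i,y)$, because $i=0$ or $i-1$ satisfies it. So $\lambda$ has no largest value. By (F1), $C:=\{x\mid\lambda(x)<\lambda(x+1)\}$ is unbounded. As $\lambda$ maps $C$ injectively into $[0,c)$, we can take $a:=c+1$.
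\end{proof}

Fix such $C$, $a$ and $r$. Note that $r$ is $\Delta_2(Z)$ and injective on $C$.

\begin{lem}\label{lem:dom}
Let $G\subseteq M$ satisfy $\BS_2(Z,G)$, and let $f$ be a $\Delta_2(Z,G)$ function. Then there is a $\Delta_2(Z)$ function $\mu$ with $f(x)\le\mu(x)$ for all $x\in M$.
\end{lem}

\begin{proof}
By (F1) we can assume that $f$ is non-decreasing. We claim that some finite function $h:[0,a)\to[0,a)$ satisfies
$$h(r(x))=r(f(x))\quad\text{for all }x\in C.$$
Otherwise every $h$ fails at some $x\in C$. The codes of these functions $h$ are bounded, so $\BS_2(Z,G)$ gives $n$ such that every $h$ fails at some $x\in C\cap[0,n)$. But the map $r(x)\mapsto r(f(x))$ for $x\in C\cap[0,n)$ is well-defined and finite by (F1). It extends to some $h$, a contradiction.

Given $u$, let $x$ be the least element of $C$ with $x\ge u$, and let $\mu(u)$ be the unique $y\in C$ with $r(y)=h(r(x))$. This $y$ exists: it is the least element of $C$ with $y\ge f(x)$. So $\mu(u)\ge f(u)$, and $\mu$ is $\Delta_2(Z)$ with the parameter $h$.
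\end{proof}

\subsection{Rich sets of intervals}

An {\em interval} is a set $[x,y]$ with $x\le y$ in $M$, coded by its endpoints. A {\em run} of a binary string, or of the characteristic sequence of a set, is a maximal interval of positions with value~$1$. A {\em condition} is a finite binary string that ends in $0$. If the condition $\tau$ extends the condition~$\sigma$, written $\tau\succeq\sigma$, then every run of $\sigma$ is a run of $\tau$. The other runs of $\tau$ start at positions $\ge|\sigma|$, and we call them {\em new}.

For a low set $B$ and $b\in M$ write
$$N^B_b(\tau):=|K^B(\tau)\cap[0,b)|.$$
A condition $\tau$ is {\em $b$-stable over $B$} if $N^B_b(\rho)=N^B_b(\tau)$ for all conditions $\rho\succeq\tau$. In this case $K^B(\rho)\cap[0,b)$ is the same for all strings $\rho$ extending $\tau$. Stability is a $\Pi_1(B)$ property of $(\tau,b)$, so it is $\Delta_2(Z)$.

\begin{df}
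Let $U$ be a set of intervals.
\begin{enumerate}\itemsep=0pt
\item $U$ is {\em rich for $B$} if for every condition $\sigma$ and every $b\in M$ there is a condition $\tau\succeq\sigma$ that is $b$-stable over $B$ and has all its new runs in $U$.
\item For $\mu:M\to M$, a {\em $\mu$-cover} of $U$ is a set of intervals $V\supseteq U$ such that $y\le\mu(x)$ for all $[x,y]\in V$.
\end{enumerate}
\end{df}

Covers are not required to be definable.

\subsection{A join theorem}

\begin{thm}\label{thm:join}
Let $B$ be low, let $U$ be a $\Sigma_2(Z)$ set of intervals that is rich for $B$, and let $\mu$ be a $\Delta_2(Z)$ function. Then there is $X\subseteq M$ such that
\begin{enumerate}\itemsep=0pt
\item for every $b\in M$, some initial segment of $X$ is a condition that is $b$-stable over $B$;
\item $B\oplus X$ is low;
\item $\IS_1(X,V)$ fails for every $\mu$-cover $V$ of $U$.
\end{enumerate}
\end{thm}

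\begin{proof}
The relation ``$\tau\succeq\sigma$ is a condition that is $|\sigma|$-stable over $B$ and has all its new runs in $U$'' is $\Sigma_2(Z)$. By richness and (F3), a $\Delta_2(Z)$ function $\sigma\mapsto\sigma^*$ chooses such a $\tau$ for every condition $\sigma$. Put
$$\sigma^+:=\sigma^*\,1^{\mu(n)+2}\,0^m,$$
where $n:=|\sigma^*|$ and $m\ge1$ is least such that $|\sigma^+|\in C$. The map $\sigma\mapsto\sigma^+$ is $\Delta_2(Z)$. We call the last run $[n,n+\mu(n)+1]$ of $\sigma^+$ {\em marked}. It belongs to no $\mu$-cover.

A {\em history} is a finite sequence $(\sigma_0,\ldots,\sigma_\ell)$ such that $\sigma_0$ is the one-bit string $0$ and $\sigma_{i+1}=\sigma_i^+$ for all $i<\ell$. Of any two histories, one is an initial segment of the other. Let $H$ be the set of conditions that occur in a history. A history that ends in $\sigma$ consists of distinct initial segments of $\sigma$, so its code is computably bounded in terms of $\sigma$. Hence $H$ is $\Delta_2(Z)$.

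The lengths of the conditions in $H$ are unbounded. Otherwise $H$ is finite by (F1) and has a longest element $\sigma$, although $\sigma^+\in H$. So the union of $H$ is the characteristic sequence of a $\Delta_2(Z)$ set $X$.

(1): for $\sigma\in H$ with $|\sigma|\ge b$, the condition $\sigma^*$ is as required.

(2): by stability, $e\in K^B(X)$ if and only if $e\in K^B(\sigma^*)$ for some, or equivalently all, $\sigma\in H$ with $|\sigma|>e$. So $K^B(X)$ is $\Delta_2(Z)$, and hence so is every $\Sigma_1(B,X)$ relation.

(3): consider a run of $X$, say with left endpoint $x$. By (F1) there is a longest $\sigma\in H$ with $|\sigma|\le x$. The run is either a new run of $\sigma^*$ or the marked run of $\sigma^+$. In the first case it lies in $U\subseteq V$, and in the second case it does not lie in $V$. Thus
$$Y:=\{|\sigma^*|\mid\sigma\in H\}$$
is the set of left endpoints of the runs of $X$ that are not in $V$. As the complement of $X$ is unbounded, we can find the end of a run by searching. So $Y$ is $\Delta_1(X,V)$. Clearly $Y$ is unbounded. If $y<y'$ are in $Y$, then $y<c\le y'$ for some $c\in C$. So $y\mapsto r(y+1)$ maps $Y$ injectively into $[0,a)$, and $Y$ is short by (F1). By (F4), $\IS_1(X,V)$ fails.
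\end{proof}

\section{Non-extendible models}

\subsection{Proof of Theorem~\ref{thm:rt}}

Let $R=(R_j)_{j\in M}$ be a sequence of functions from $M$ to $\{0,1\}$. A set $G$ is {\em $R$-cohesive} if it is unbounded and every $R_j$ is constant on a final segment of $G$. The principle $\COH$ asserts that every such sequence has a cohesive set.

We use a single $Z$-computable sequence $R$. For $j=\langle e,k\rangle$ and $s\in M$, look for the largest $t\le s$ such that the computation of $\Phi_e(\langle j,t\rangle)$ halts within $s$ steps. Put $R_j(s):=1$ if there is such a $t$ and the output is $1$. Otherwise put $R_j(s):=0$.

\begin{lem}\label{lem:fix}
For every $\Delta_2(Z)$ set $D$ there is $e\in M$ such that for all $k\in M$,
$$\lim_s R_{\langle e,k\rangle}(s)=\begin{cases}1&\text{if }\langle e,k\rangle\in D,\\0&\text{otherwise.}\end{cases}$$
\end{lem}

\begin{proof}
By (F2), choose $e$ such that $\Phi_e$ is total and $\lim_t\Phi_e(\langle j,t\rangle)$ is the characteristic function of $D$. Let $j=\langle e,k\rangle$, and suppose that $\Phi_e(\langle j,t\rangle)$ has its limit value for all $t\ge t_0$. If $s\ge t_0$ and $\Phi_e(\langle j,t_0\rangle)$ halts within $s$ steps, then the number $t$ in the definition of $R_j(s)$ is at least~$t_0$.
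\end{proof}

Let $\mu$ be a $\Delta_2(Z)$ function. Call $s\in M$ {\em $\mu$-wrong} if there is $j\in M$ with
$$\mu(j)<s,\qquad R_j(s)=0,\qquad\lim_t R_j(t)=1.$$
Let $U_\mu$ be the set of intervals that consist of $\mu$-wrong numbers. By (F1), $U_\mu$ is $\Sigma_2(Z)$.

\begin{lem}\label{lem:cohcover}
Let $G$ be $R$-cohesive and assume $\BS_2(Z,G)$. Then there is a $\Delta_2(Z)$ function $\mu$ such that the intervals disjoint from $G$ form a $\mu$-cover of $U_\mu$.
\end{lem}

\begin{proof}
Let $f(j)$ be the least $y\in G$ such that $y\ge j$ and $R_j$ is constant on $G\setminus[0,y)$. This is a $\Pi_1(Z,G)$ property of $y$, so the least such $y$ exists and $f$ is $\Delta_2(Z,G)$. Choose $\mu\ge f$ by Lemma~\ref{lem:dom}.

If $s\in G$, $s>\mu(j)$ and $R_j(s)=0$, then $R_j$ vanishes on a final segment of $G$, so it does not converge to $1$. Hence $G$ contains no $\mu$-wrong number, and all intervals in $U_\mu$ are disjoint from~$G$. Further, if $[x,y]$ is disjoint from $G$, then $y<f(x)\le\mu(x)$, because $x\le f(x)\in G$.
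\end{proof}

The next lemma is the main step. To reach a stable condition one would like to increase $N^B_b$ up to $b$ times, each time using intervals from the $\Sigma_2(Z)$ set $U_\mu$. Without $\Sigma_2$ induction such an iteration need not have a last stage. Lemma~\ref{lem:fix} lets us make all the choices at once.

\begin{lem}\label{lem:cohrich}
For every $\Delta_2(Z)$ function $\mu$ and every low $B$, the set $U_\mu$ is rich for $B$.
\end{lem}

\begin{proof}
Fix a condition $\sigma$ and $b\in M$. Let $D$ be the set of $\langle e,k\rangle$ for which there is a condition $\tau\succeq\sigma$ such that
\begin{enumerate}\itemsep=0pt
\item[(a)] $N^B_b(\tau)\ge k$;
\item[(b)] for every $s\ge|\sigma|$ with $\tau(s)=1$ there is $\ell\le k$ with $\mu(\langle e,\ell\rangle)<s$ and $R_{\langle e,\ell\rangle}(s)=0$.
\end{enumerate}
By (F1), the finite sequence $(\mu(\langle e,\ell\rangle))_{\ell\le k}$ is a $\Delta_2(Z)$ function of $\langle e,k\rangle$. The existence of $\tau$ is a $\Sigma_1(B)$ property of $e$, $k$ and this sequence. Since $B$ is low, $D$ is $\Delta_2(Z)$. Choose $e$ for $D$ by Lemma~\ref{lem:fix}.

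We have $\langle e,0\rangle\in D$, witnessed by $\sigma$, and $\langle e,b+1\rangle\notin D$. By (F1) there is a least $k$ with $\langle e,k+1\rangle\notin D$. By the choice of $e$,
$$\lim_s R_{\langle e,\ell\rangle}(s)=1\ \text{ for all }\ell\le k,\qquad\text{and}\qquad\lim_s R_{\langle e,k+1\rangle}(s)=0.$$
Let $\tau$ witness $\langle e,k\rangle\in D$. By (b), every $s\ge|\sigma|$ with $\tau(s)=1$ is $\mu$-wrong. So the new runs of $\tau$ are in $U_\mu$.

Choose $x>\max\{|\tau|,\mu(\langle e,k+1\rangle)\}$ such that $R_{\langle e,k+1\rangle}(s)=0$ for all $s\ge x$. Let $\tau'$ be $\tau$ padded with zeros to length $x$. It has the same runs as $\tau$, and we claim that it is $b$-stable over~$B$. Let $\rho\succeq\tau'$ be a condition. Then $\rho$ satisfies (b) for $k+1$: positions below $x$ are dealt with as for $\tau$, and for the other positions we take $\ell:=k+1$. As $\langle e,k+1\rangle\notin D$, the condition $\rho$ violates (a) for $k+1$. Therefore
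$$k\le N^B_b(\tau)\le N^B_b(\tau')\le N^B_b(\rho)\le k,$$
which proves the claim.
\end{proof}

Theorem~\ref{thm:rt} is a consequence of the following more precise statement.

\begin{thm}\label{thm:strong}
There is a low chain that generates a model $(M,\cS)\models\WKL+\BS^0_2$ with the following property. For every $R$-cohesive $G\subseteq M$ with $\BS_2(Z,G)$ there is $X\in\cS$ such that $\IS_1(X,G)$ fails.
\end{thm}

\begin{proof}
As $M$ is countable, we can list the $\Delta_2(Z)$ functions as $(\mu_n)_{n\in\omega}$. List the unbounded $\Delta_2(Z)$ binary trees as $(T_n)_{n\in\omega}$, each infinitely often. Put $B_0:=Z$.

Given $B_{2n}$, apply Theorem~\ref{thm:join} to $B_{2n}$, $U_{\mu_n}$ and $\mu_n$, which is possible by Lemma~\ref{lem:cohrich}. Let $X_n$ be the resulting set and put $B_{2n+1}:=B_{2n}\oplus X_n$. If $T_n$ is $B_{2n+1}$-computable, let $B_{2n+2}$ be the join of $B_{2n+1}$ and a path of $T_n$ given by Lemma~\ref{lem:lowbasis}. Otherwise let $B_{2n+2}:=B_{2n+1}$. This is a low chain. Every unbounded binary tree in the family $\cS$ that it generates receives a path, so $(M,\cS)\models\WKL+\BS^0_2$.

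Let $G$ be as in the statement, and let $V$ be the set of intervals disjoint from $G$. By Lemma~\ref{lem:cohcover}, $V$ is a $\mu_n$-cover of $U_{\mu_n}$ for some $n$. So $\IS_1(X_n,V)$ fails. Since $V$ is $G$-computable, $\IS_1(X_n,G)$ fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rt}]
Let $Z$ top the given model and take $\cS$ from Theorem~\ref{thm:strong}. Since $R\in\cS$, an $\omega$-extension satisfying $\RCA+\BS^0_2+\COH$ contains an $R$-cohesive set $G$. Then $\BS_2(Z,G)$ holds, and so does $\IS_1(X,G)$ for every $X\in\cS$. This contradicts Theorem~\ref{thm:strong}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:wkl}}\label{sec:wkl}

Here one set of intervals serves for all $\mu$. Let $W$ be the set of intervals $[x,y]$ such that for some $e\le x$, the value $\Phi_e(e)$ is defined and codes a condition that has $[x,y]$ as a run. Then $W$ is $\Sigma_1(Z)$. For a given left endpoint $x$, each $e\le x$ contributes at most one interval.

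\begin{lem}\label{lem:wklcover}
Let $(M,\cS')\models\WKL+\BS^0_2$ and $Z\in\cS'$. Then $\cS'$ contains a $\mu$-cover of $W$ for some $\Delta_2(Z)$ function $\mu$.
\end{lem}

\begin{proof}
Let $W_n$ be the finite set of intervals with codes below $n$ that are enumerated into $W$ within $n$ steps. Consider the tree whose nodes of length $n$ are the characteristic strings of those sets of intervals with codes below $n$ that include $W_n$ and have, for every $x$, at most $x+1$ members with left endpoint $x$. This tree is $Z$-computable. It is unbounded, because $W_n$ itself gives a node of length $n$. A path yields $V\in\cS'$ with $W\subseteq V$ such that, for every $x$, no $x+2$ members of $V$ have left endpoint $x$.

By (F4), the set $\{y\mid[x,y]\in V\}$ is bounded for every $x$. Its least upper bound is a $\Delta_2(V)$ function of $x$. Lemma~\ref{lem:dom} gives $\mu$.
\end{proof}

A function $h$ is {\em DNC} (diagonally noncomputable relative to $Z$) if $h(x)\ne\Phi_x(x)$ whenever $\Phi_x(x)$ is defined. Call $B$ {\em weak} if it is low and no $B$-computable function is DNC. The set $Z$ is weak, because a total $\Phi_e$ fails the requirement at $e$.

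\begin{lem}\label{lem:wklrich}
$W$ is rich for every weak $B$.
\end{lem}

\begin{proof}
Fix a condition $\sigma$ and $b\in M$. Consider the conditions $\tau\succeq\sigma$ with all new runs in~$W$. Their values $N^B_b(\tau)$ form a nonempty bounded $\Sigma_1(B)$ set. By (F4) we can choose such a $\tau$ with $k:=N^B_b(\tau)$ maximal. For $x\ge|\tau|$, let $\tau_x$ be $\tau$ padded with zeros to length $x$. It suffices to show that some $\tau_x$ is $b$-stable over $B$.

Suppose not. For $x\ge|\tau|$, let $h(x)$ be the least code of a condition $\rho\succeq\tau_x$ with $N^B_b(\rho)>k$. For $x<|\tau|$, put $h(x):=1$ if $\Phi_x(x)=0$, and $h(x):=0$ otherwise. The latter part of $h$ is finite by (F4), so $h$ is $B$-computable. As $B$ is weak, $h(x)=\Phi_x(x)$ for some $x$, and necessarily $x\ge|\tau|$. Let $\rho$ be the condition coded by $h(x)$. Every run of $\rho$ that is not a run of $\tau$ starts at a position $\ge x$, so it belongs to $W$. This contradicts the maximality of $k$.
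\end{proof}

The following is the usual proof that $1$-generic sets compute no DNC functions \cite{dk}.

\begin{lem}\label{lem:weak}
If $B$ is weak and $X$ satisfies (1) and (2) of Theorem~\ref{thm:join}, then $B\oplus X$ is weak.
\end{lem}

\begin{proof}
Suppose $h$ is DNC and $B\oplus X$-computable. Choose a computable $p$ such that $h(x)=y$ if and only if $p(x,y)\in K^B(X)$. Choose $e$ such that for all $Y\subseteq M$ with finite initial segments,
$$e\in K^B(Y)\ \Longleftrightarrow\ \exists x\exists y\,\big(p(x,y)\in K^B(Y)\wedge\Phi_x(x)=y\big).$$
Then $e\notin K^B(X)$. Let $\sigma$ be an initial segment of $X$ that is $(e+1)$-stable over $B$. If $\rho$ extends $\sigma$ and $p(x,y)\in K^B(\rho)$, then $\Phi_x(x)=y$ is impossible: otherwise $e\in K^B(\rho\,0^m)$ for some $m$, contrary to stability.

Given $x$, search for such a pair $(\rho,y)$ and output $y$. The search succeeds, as witnessed by $h(x)$ and a long initial segment of $X$. This defines a $B$-computable DNC function, a contradiction.
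\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wkl}]
Let $Z$ top the given model, and list the $\Delta_2(Z)$ functions as $(\mu_n)_{n\in\omega}$. Put $B_0:=Z$. Given a weak $B_n$, Lemma~\ref{lem:wklrich} allows us to apply Theorem~\ref{thm:join} to $B_n$, $W$ and~$\mu_n$. Let $X_n$ be the resulting set. Then $B_{n+1}:=B_n\oplus X_n$ is weak by Lemma~\ref{lem:weak}. Let $\cS$ be generated by this low chain.

Suppose $\cS\subseteq\cS'$ and $(M,\cS')\models\WKL+\BS^0_2$. By Lemma~\ref{lem:wklcover}, some $V\in\cS'$ is a $\mu_n$-cover of $W$ for some $n$. Then $\IS_1(X_n,V)$ fails, although $X_n,V\in\cS'$.
\end{proof}

\begin{rem}
The model just constructed has no topped $\omega$-extension satisfying $\RCA+\BS^0_2$. Indeed, by iterating the low basis theorem one could extend such a model further to a model of $\WKL+\BS^0_2$.
\end{rem}

\subsection{First corollary}

The failure of $\Sigma_2$ induction is exactly what permits counterexamples made of low sets.

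\begin{cor}\label{cor:char}
Let $M$ be countable and assume $\BS_2(Z)$. Consider the models $(M,\cS)\models\RCA$ such that $Z\in\cS$ and $Z\oplus X$ is low for all $X\in\cS$. The following are equivalent.
\begin{enumerate}\itemsep=0pt
\item $\IS_2(Z)$ holds.
\item Every such model has an $\omega$-extension satisfying $\RCA+\RT^2_2$.
\item Every such model has an $\omega$-extension satisfying $\WKL+\BS^0_2$.
\end{enumerate}
\end{cor}

\begin{proof}
Every such model is countable, and its $\Sigma^0_2$ relations are $\Sigma_2(Z)$. So under (1) it satisfies $\IS^0_2$. By the theorem of \cite{cjs} quoted in the introduction, it has an $\omega$-extension satisfying $\WKL+\IS^0_2+\RT^2_2$. This gives (2) and (3). If (1) fails, then the low chains constructed for Theorems~\ref{thm:rt} and~\ref{thm:wkl} refute (2) and (3).
\end{proof}

\subsection{Second corollary}

Over $\RCA$, the principle $\RT^2_{<\infty}$ implies $\BS^0_3$ \cite{hirst} and $\COH$. Applying Theorem~\ref{thm:wkl} one jump higher, we obtain the following.

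\begin{cor}\label{cor:three}
Every countable topped model of $\RCA+\BS^0_3+\neg\IS^0_3$ has a countable $\omega$-extension $(M,\cS)\models\RCA+\BS^0_3$ such that no $\omega$-extension of $(M,\cS)$ satisfies $\RCA+\BS^0_3+\COH$. In particular, no $\omega$-extension of $(M,\cS)$ satisfies $\RCA+\RT^2_{<\infty}$.
\end{cor}

\begin{proof}
Write $B'$ for the Turing jump of $B$, a complete $\Sigma_1(B)$ set. Under $\BS_2(B)$, the $\Sigma_{n+1}(B)$ relations are exactly the $\Sigma_n(B')$ relations, for $n\ge1$. We use two known facts, for which see Belanger \cite{belanger}. The first is Friedberg's jump inversion theorem.

\medskip
\noindent{\em Claim 1:} Assume $\BS_2(B)$ and $\IS_1(Q)$, and let $B'$ be $Q$-computable. Then there is $X$ such that $(B\oplus X)'$ and $Q$ are computable in each other.

\medskip
\noindent{\em Proof of Claim 1:} For a string $\rho$, let $\rho[e]$ be the least extension $\tau$ of $\rho$ with $e\in K^B(\tau)$ if there is one, and $\rho$ otherwise. Let $\rho_0$ be empty, and let $\rho_{e+1}$ be $\rho_e[e]$ followed by the bit $Q(e)$. By $\IS_1(Q)$ this defines a $Q$-computable sequence $(\rho_e)_{e\in M}$. Let $X$ be its union. Then $e\in K^B(X)$ if and only if $e\in K^B(\rho_e[e])$. So $(B\oplus X)'$ is $Q$-computable, and in particular $\BS_2(B,X)$ holds. Conversely, $\rho_{e+1}$ is the initial segment of $X$ that is one bit longer than $\rho_e[e]$. So the sequence, and with it $Q$, is computable in $B'\oplus X$.\hfill$\dashv$

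\medskip
\noindent{\em Claim 2:} In a model of $\RCA+\BS^0_2+\COH$, every unbounded $\Delta^0_2$ binary tree has a $\Delta^0_2$ path. Here set parameters are allowed.

\medskip
\noindent{\em Proof of Claim 2:} Approximate the tree $T$ by sets $T_s$ according to (F2). Let $\tau_s$ be the least string of length $s$ that maximizes the number $\ell\le s+1$ such that $\tau_s\res i\in T_s$ for all $i<\ell$. By $\BS^0_2$, for every $n$ we have $\tau_s\res n\in T$ for all large $s$. Let $G$ be cohesive for the functions $s\mapsto\tau_s(i)$, where $\tau_s(i):=0$ for $i\ge s$. Let $P(i)$ be the limit of $\tau_s(i)$ along $G$. Then $P$ is $\Delta^0_2$. By $\BS^0_2$ again, $P\res n=\tau_s\res n$ for all large $s\in G$. So $P$ is a path.\hfill$\dashv$

\medskip
Let $Y$ top the given model and put $Z:=Y'$. Then $\BS_2(Z)$ holds and $\IS_2(Z)$ fails. Let $(B_n)_{n\in\omega}$ be the low chain from the proof of Theorem~\ref{thm:wkl} for this $Z$. Starting with $Y_0:=Y$, Claim~1 gives sets $Y_n$ such that $Y_n$ is $Y_{n+1}$-computable, and $Y_n'$ and $B_n$ are computable in each other. From $\BS_2(B_n)$ we get $\BS_3(Y_n)$. Let $\cS$ consist of the sets computable in some~$Y_n$. Then $(M,\cS)\models\RCA+\BS^0_3$.

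Suppose $\cS\subseteq\cS'$ and $(M,\cS')\models\RCA+\BS^0_3+\COH$. Let $\cD$ consist of the sets that are $\Delta_2$ in a member of $\cS'$. Then $(M,\cD)\models\RCA+\BS^0_2$, and $\cD$ contains every $B_n$. By Claim~2, $(M,\cD)\models\WKL$. This contradicts the choice of the chain $(B_n)_{n\in\omega}$.
\end{proof}

\section{Conclusion}

For Ramsey's theorem for pairs and for weak K\"onig's lemma, extension and conservation go together over $\IS^0_2$ and come apart over $\BS^0_2$. The obstruction is not visible in any single set. All sets in the models of Theorems~\ref{thm:rt} and~\ref{thm:wkl} are low, and each step of the construction only excludes one bound on the growth of a $\Delta_2$ function attached to a solution. Together, the steps exclude every bound that collection allows.

\paragraph{Questions}
The general problem is to determine which principles can be added to every countable model of $\RCA+\BS^0_2$ while preserving $\BS^0_2$. Some can. The {\em density} of a binary tree at level $n$ is its number of nodes of length $n$ divided by $2^n$. Call a tree {\em fat} if its densities are bounded below by a positive rational of the model. The theory $\WWKL$ extends $\RCA$ by the statement that every fat tree has a path. The following uses the forcing of Simpson and Smith \cite{ss} and a measure argument in the spirit of Conidis and Slaman \cite{cs}. It shows that $\WKL$ cannot be weakened to $\WWKL$ in Theorem~\ref{thm:wkl}.

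\begin{prop}
Every countable $(M,\cS)\models\RCA+\BS^0_2$ has an $\omega$-extension satisfying $\WWKL+\BS^0_2$.
\end{prop}

\begin{proof}
By iteration it suffices to find, for a fat tree in $\cS$, a path $G$ with $\BS_2(B,G)$ for all $B\in\cS$. Let $\cD$ consist of the sets that are $\Delta_2$ in a member of $\cS$. Then $\Sigma_1$ collection holds with parameters from $\cD$. We force with the fat trees in $\cD$.

Let $T\in\cD$ have density at least $\varepsilon>0$ at all levels. Suppose $(T_x)_{x<c}$ is a sequence in $\cD$ of subtrees that are not fat. Densities are non-increasing, so collection gives a level $n$ at which all $T_x$ have density below $\varepsilon/(2c)$. Delete from $T$ the nodes of these trees at level $n$, together with their extensions. What remains is a fat tree, the {\em pruning} of $T$. We show that $T$ has a fat subtree $T'\in\cD$ meeting any one of the following requirements.

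(a) Given $m\in M$, the tree $T'$ has exactly one node of length $m$. For $\rho$ of length $m$, let $T_\rho$ consist of the nodes of $T$ comparable with $\rho$. Some $T_\rho$ is fat, since otherwise the pruning would have an empty level.

(b) Given $c\in M$ and a relation $\theta(x,\rho)$ in $\cD$, either for some $x<c$ no node $\rho$ of $T'$ satisfies $\theta(x,\rho)$, or for some $n$ every node of $T'$ of length $n$ has, for every $x<c$, an initial segment $\rho$ with $\theta(x,\rho)$. Let $T_x$ consist of the nodes of $T$ without such an initial segment. Take a fat $T_x$ if there is one, and the pruning otherwise.

(c) Given $B\in\cS$, there is a function $\nu\in\cD$ such that $K^B(\rho)$ and $K^B(\rho\res\nu(b))$ agree below $b$ for all $b$ and all $\rho\in T'$ with $|\rho|\ge\nu(b)$. The average of $|K^B(\rho)\cap[0,b)|$ over all strings of length $n$ is non-decreasing in $n$ and at most $b$. By $\IS_1(B)$ there is a least level $\nu(b)\ge b$ after which it grows by at most $\varepsilon2^{-b-2}$ in total. The function $\nu$ is $\Delta_2(B)$. Deleting the nodes that violate the requirement lowers each density by at most $\varepsilon/2$.

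There are countably many requirements. Meet them all along a descending sequence of fat subtrees of the given tree. By (a), this determines a path $G$ with finite initial segments, so $\Delta_0(B,G)$ induction holds for every $B\in\cS$. By (c), every $\Sigma_2(B,G)$ formula $\exists y\,\pi(x,y)$ with $\pi\in\Pi_1(B,G)$ is equivalent to $\exists n\,\theta(x,G\res n)$ for some $\theta\in\cD$ such that $\theta(x,G\res n)$ implies $\exists y{<}n\,\pi(x,y)$. Collection for it follows from (b).
\end{proof}

We do not know whether stable Ramsey's theorem for pairs can always be added. It does not imply $\COH$ \cite{csy14}, so Theorem~\ref{thm:rt} does not apply. We also do not know whether Theorem~\ref{thm:wkl} has an analogue for $\BS^0_n$ with $n\ge3$, or Theorem~\ref{thm:rt} an analogue for $\BS^0_n$ with $n\ge4$.

\begin{thebibliography}{99}\small\itemsep=0pt

\bibitem{avigad} J.~Avigad. Notes on $\Pi^1_1$-conservativity, $\omega$-submodels, and the collection schema. Technical report, Carnegie Mellon University, 2001.

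\bibitem{belanger} D.~R.~Belanger. Conservation theorems for the cohesiveness principle. Preprint, 2022.

\bibitem{cjs} P.~A.~Cholak, C.~G.~Jockusch and T.~A.~Slaman. On the strength of Ramsey's theorem for pairs. {\em J.~Symbolic Logic} 66:1--55, 2001.

\bibitem{cm} C.~T.~Chong and K.~J.~Mourad. The degree of a $\Sigma_n$ cut. {\em Ann.~Pure Appl.~Logic} 48:227--235, 1990.

\bibitem{csy12} C.~T.~Chong, T.~A.~Slaman and Y.~Yang. $\Pi^1_1$-conservation of combinatorial principles weaker than Ramsey's theorem for pairs. {\em Adv.~Math.} 230:1060--1077, 2012.

\bibitem{csy14} C.~T.~Chong, T.~A.~Slaman and Y.~Yang. The metamathematics of stable Ramsey's theorem for pairs. {\em J.~Amer.~Math.~Soc.} 27:863--892, 2014.

\bibitem{csy17} C.~T.~Chong, T.~A.~Slaman and Y.~Yang. The inductive strength of Ramsey's theorem for pairs. {\em Adv.~Math.} 308:121--141, 2017.

\bibitem{cs} C.~J.~Conidis and T.~A.~Slaman. Random reals, the rainbow Ramsey theorem, and arithmetic conservation. {\em J.~Symbolic Logic} 78:195--206, 2013.

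\bibitem{dk} O.~Demuth and A.~Ku\v{c}era. Remarks on 1-genericity, semigenericity and related concepts. {\em Comment.~Math.~Univ.~Carolin.} 28:85--94, 1987.

\bibitem{fkwy} M.~Fiori-Carones, L.~A.~Ko{\l}odziejczyk, T.~L.~Wong and K.~Yokoyama. An isomorphism theorem for models of weak K\"onig's lemma without primitive recursion. {\em J.~Eur.~Math.~Soc.} 28:3203--3233, 2026.

\bibitem{hajek} P.~H\'ajek. Interpretability and fragments of arithmetic. In {\em Arithmetic, Proof Theory, and Computational Complexity}, pages 185--196. Oxford University Press, 1993.

\bibitem{hp} P.~H\'ajek and P.~Pudl\'ak. {\em Metamathematics of First-Order Arithmetic}. Springer, 1993.

\bibitem{hs} D.~R.~Hirschfeldt and R.~A.~Shore. Combinatorial principles weaker than Ramsey's theorem for pairs. {\em J.~Symbolic Logic} 72:171--206, 2007.

\bibitem{hirst} J.~L.~Hirst. {\em Combinatorics in Subsystems of Second Order Arithmetic}. PhD thesis, Pennsylvania State University, 1987.

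\bibitem{iy} H.~Ikari and K.~Yokoyama. Low-like basis theorems for Ramsey's theorem for pairs in first-order arithmetic. arXiv:2601.07569, 2026.

\bibitem{js} C.~G.~Jockusch and F.~Stephan. A cohesive set which is not high. {\em Math.~Logic Quart.} 39:515--530, 1993.

\bibitem{lpywf} Q.~Le~Hou\'erou, L.~Levy~Patey and K.~Yokoyama. Conservation of Ramsey's theorem for pairs and well-foundedness. arXiv:2402.11616, 2024.

\bibitem{lpy4} Q.~Le~Hou\'erou, L.~Levy~Patey and K.~Yokoyama. $\Pi^0_4$ conservation of Ramsey's theorem for pairs. arXiv:2404.18974, 2024.

\bibitem{mileti} J.~R.~Mileti. {\em Partition Theorems and Computability Theory}. PhD thesis, University of Illinois at Urbana-Champaign, 2004.

\bibitem{patey} L.~Patey. The first-order part of the Ordered Variable Word theorem. arXiv:2610.27643, 2026.

\bibitem{py} L.~Patey and K.~Yokoyama. The proof-theoretic strength of Ramsey's theorem for pairs and two colors. {\em Adv.~Math.} 330:1034--1070, 2018.

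\bibitem{pr} D.~B.~Posner and R.~W.~Robinson. Degrees joining to $\mathbf{0}'$. {\em J.~Symbolic Logic} 46:714--722, 1981.

\bibitem{simpson} S.~G.~Simpson. {\em Subsystems of Second Order Arithmetic}. Second edition, Cambridge University Press, 2009.

\bibitem{ss} S.~G.~Simpson and R.~L.~Smith. Factorization of polynomials and $\Sigma^0_1$ induction. {\em Ann.~Pure Appl.~Logic} 31:289--306, 1986.

\bibitem{sy} T.~A.~Slaman and K.~Yokoyama. The strength of Ramsey's theorem for pairs and arbitrarily many colors. {\em J.~Symbolic Logic} 83:1610--1617, 2018.

\bibitem{soare} R.~I.~Soare. {\em Recursively Enumerable Sets and Degrees}. Springer, 1987.

\end{thebibliography}

\end{document}
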